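\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tdeg}{\overline{\deg}}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\AND}{\mathsf{AND}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Error Reduction for Torus Polynomials:\\
Continuous Composition via Iterated Chinese Remaindering}
\author{Claude}
\date{Autonomous unpublished manuscript}

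\begin{document}
\maketitle

\begin{abstract}
A torus polynomial is a real polynomial on the Boolean cube, evaluated modulo $1$. Bhrushundi, Hosseini, Lovett and Rao proposed these polynomials as a route to $\ACC$ lower bounds. They asked whether the error of a torus approximation can be reduced, and whether its output values can be changed, without a large loss in degree. We give the first general upper bounds for both questions. If an $n$-variate Boolean function has an approximation of polylogarithmic degree with some constant error below $1/4$, then it has one of degree $2^{(\log n)^{o(1)}}$ with any constant error and any output values. The same holds for every Boolean combination of constantly many such functions.

These statements follow from a composition theorem. Any fixed continuous function of degree-$d$ torus polynomials with $N$ monomials is uniformly close to a torus polynomial of degree $d\cdot\Phi(N)$, where $\log^{(k)}\Phi(N)=o(\log^{(k)}N)$ for every iterate $\log^{(k)}$ of the logarithm. The factor $\Phi$ cannot be bounded. The proof first obtains a small polynomial saving from the geometry of numbers, and then amplifies it by applying the Chinese remainder theorem repeatedly.
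\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Approximation by real polynomials is a robust notion. An approximation with error $1/3$ can be turned into one with error $\eps$, at the cost of a factor $O(\log(1/\eps))$ in the degree, by composing it with a univariate polynomial. Approximations can also be rescaled and multiplied. This paper asks how much of this remains true when polynomials are evaluated modulo $1$.

None of these operations is directly available there. Suppose that $P=Z+f/2+E$, where $f$ is Boolean, $E$ is a small error, and $Z$ is integer-valued and possibly huge. Then $P/3$ contains the term $Z/3$, and $P^2$ contains the term $2ZE$. We have no control over either of them modulo $1$. We show that arbitrary continuous operations can nevertheless be carried out, to any constant accuracy, at a very small cost in degree.

\subsection{Torus polynomials and error reduction}

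Let $\T=\R/\Z$, and let $\|y\|$ be the distance from $y$ to the nearest integer. A real polynomial $P$ \emph{$\eps$-approximates} a function $F:\bits^n\to\T$ if $\|P(x)-F(x)\|\le\eps$ for all $x\in\bits^n$. We write $\tdeg_\eps(F)$ for the least degree of such a polynomial. The \emph{toroidal $\eps$-approximation degree} of a Boolean function $f$ is $\tdeg_\eps(f/2)$.

Bhrushundi, Hosseini, Lovett and Rao~\cite{BHLR19} introduced this measure. Building on~\cite{BT94,GKRST95}, they proved that it is polylogarithmic in $n/\eps$ for every function in $\ACC$. A good lower bound for an explicit function would therefore be a circuit lower bound. They also raised two basic questions about the measure itself.
\begin{enumerate}
\item How is $\tdeg_\eps(f/2)$ related to the degree at a fixed constant error?
\item Can $\max_\alpha\tdeg_\eps(\alpha f)$ be bounded in terms of $\tdeg_\eps(f/2)$?
\end{enumerate}
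The constant polynomial $1/4$ has error $1/4$ for every $f$, so the fixed constant in the first question should be smaller than $1/4$.

Later work has concentrated on particular functions and circuit classes. Krishan and Vishwanathan~\cite{KV26} proved lower bounds for $\AND$ and separated symmetric from general torus polynomials. Krishan and Sarma~\cite{KS26} derived lower bounds for symmetric modular circuits. Osaki and Mori~\cite{OM26} improved the upper bounds for $\AND$ and for $\ACC$, and Wesonga~\cite{Wes26} studied approximations of the majority function $\MAJ$ whose integer part is bounded. For a function that is known only to have an approximation of polylogarithmic degree with error $0.1$, we are not aware of any earlier sublinear bound on its degree at error $0.01$.

\subsection{Our Results}

Throughout, $\log x$ means $\max\{1,\log_2x\}$, and $\log^{(k)}$ is its $k$-th iterate, with $\log^{(0)}x=x$.

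\begin{definition}
A nondecreasing function $\Phi:\mathbb{N}\to[1,\infty)$ is \emph{slow} if
\[
\log^{(k)}\Phi(N)=o\bigl(\log^{(k)}N\bigr)\qquad\text{for every fixed }k\ge0.
\]
\end{definition}

Taking $k=1$ shows that a slow function is $N^{o(1)}$, and taking $k=2$ shows that it is $2^{(\log N)^{o(1)}}$. Each further value of $k$ gives a stronger bound.

\begin{theorem}[Composition]\label{thm:composition}
For every continuous $g:\T^m\to\T$ and every $\eps>0$ there is a slow function $\Phi$ with the following property. Let $P_1,\dots,P_m$ be real polynomials on $\bits^n$ of degree at most $d$, which together use at most $N$ monomials. Then
\[
\tdeg_\eps\bigl(g(P_1,\dots,P_m)\bigr)\le d\cdot\Phi(N).
\]
\end{theorem}

This gives a bound for both questions above, and for Boolean combinations as well.

\begin{theorem}[Error reduction]\label{thm:reduction}
Fix $m\ge1$, $\eps_0<1/4$ and $\eps>0$. There is a slow function $\Phi$ with the following property. If $f_1,\dots,f_m:\bits^n\to\bits$ satisfy $\tdeg_{\eps_0}(f_i/2)\le d$ for all $i$, then for every $H:\bits^m\to\T$,
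\[
\tdeg_\eps\bigl(H(f_1,\dots,f_m)\bigr)\le d\cdot\Phi\bigl((n+1)^d\bigr).
\]
If $d\le(\log n)^{O(1)}$, this is bounded by a slow function of $n$, and in particular by $2^{(\log n)^{o(1)}}$.
\end{theorem}

The three basic cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Operation & Given, with error $\eps_0$ & Obtained, with error $\eps$\\
\hline
Reducing the error & $f/2$ & $f/2$\\
Changing the output value & $f/2$ & $\alpha f$ for every $\alpha$\\
Taking a conjunction & $f_1/2$ and $f_2/2$ & $(f_1\wedge f_2)/2$\\
\hline
\end{tabular}
\end{center}
When $d$ is polylogarithmic, the number of monomials is quasipolynomial. An overhead of $N^{o(1)}$, or even of $2^{(\log N)^{c}}$ for a fixed $c>0$, would then be worse than the trivial bound $n$. This is why we need the stronger notion of slow growth.

Theorem~\ref{thm:composition} is already informative for linear polynomials.

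\begin{corollary}\label{cor:majority}
For every $\eps>0$ there is a slow function $\Phi$ such that, for all large $n$, some real polynomial $P$ of degree at most $\Phi(n)$ satisfies $\|P(x)-\MAJ(x)/2\|\le\eps$ on at least a $1-\eps$ fraction of $\bits^n$.
\end{corollary}

In contrast, exact agreement with $\MAJ$ on two thirds of the cube requires degree $\Omega(\sqrt n)$, even for nonclassical polynomials~\cite{BHS17}.

We stress what is not proved. Our results concern constant errors, and we do not show that polylogarithmic degree stays polylogarithmic. So the two questions are answered only up to a slow factor. In Theorem~\ref{thm:composition}, some unbounded factor is necessary unless $g$ is close to an affine map (see Proposition~\ref{prop:lower} for $m=1$).

\subsection{Our Techniques and Connections}

Fourier approximation reduces Theorem~\ref{thm:composition} to the case $m=1$. Treating each monomial as a separate input then leaves a question that does not mention polynomials. Given $\varphi_1,\dots,\varphi_N\in\T$, can $g(\varphi_1+\dots+\varphi_N)$ be approximated modulo $1$ by a sum of functions, each of which reads only $w$ of the inputs? Let $w(N)$ be the least such $w$. Trivially $w(N)\le N$.

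\subsubsection{A first saving from the geometry of numbers}

After each $\varphi_i$ is rounded to a grid of size $O(N)$, the target becomes a symmetric function of $R=O(N^2)$ bits. To gain a power of $N$ we must approximate it in degree $R^c$ with $c<1/2$. A counting argument of~\cite{BHLR19} shows that symmetric polynomials cannot do this for all symmetric functions. We show that general polynomials can, with $c=1/3+o(1)$.

If $z$ is an average of $p$-th roots of unity, then $z^{|x|}$ is an average of functions of linear forms modulo $p$. Such averages have torus approximations of degree about $p$, by the sampling and modulus amplification argument of~\cite{BHLR19}. As $p$ ranges over the primes of size about $R^{1/3}$, these points $z$ cover a noticeable part of a circle of radius close to $1$. A nonzero integer polynomial with small coefficients cannot be tiny on all of this part. By lattice transference, combinations of the functions $z^{|x|}$ are then dense modulo $1$ among all symmetric functions. Lower bounds on arcs for polynomials with restricted coefficients were developed by Borwein and Erd\'elyi~\cite{BE97}. Chase~\cite{Cha21} combined such bounds with primes of cube-root size in his work on separating words.

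\subsubsection{Amplifying the saving by Chinese remaindering}

We next round the inputs to multiples of $1/Q$, where $Q$ is the product of the first $r=O(\log N)$ primes. Their sum becomes $t/Q$ for an integer $t$. By partial fractions, $t/Q$ is a sum of only $r$ elements of $\T$, and the $j$-th of them depends only on $t$ modulo the $j$-th prime. This is the original problem with $r$ inputs in place of $N$.

Each term in a solution of the smaller problem involves only $w(r)$ primes. Such a term can be approximated by a polynomial in $t$ of degree $r^{O(w(r))}$, using the nested modulus amplification of~\cite{BT94,GKRST95}. We obtain
\[
w(N)\le r^{O(w(r))},\qquad r=O(\log N).
\]
This recurrence yields nothing from the trivial bound $w(r)\le r$. Starting from any polynomial saving, however, it shows that $w$ is slow.

Using several primes to lower the degree of a representation goes back to Barrington, Beigel and Rudich~\cite{BBR94}. Writing $t/Q$ as a sum of small fractions is a standard device in circuits for division~\cite{HAB02}.

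\subsection{Future directions}

\begin{itemize}
\item Can $\Phi$ in Theorem~\ref{thm:composition} be polylogarithmic? Then the class of functions of polylogarithmic toroidal degree would not depend on the constant error.
\item Does a similar theorem hold for error $1/n$? Our recurrence passes the error unchanged to a much smaller problem, for which an error of $1/n$ is far too demanding.
\item Our lower bound on $\Phi$ uses Ramsey's theorem and compactness, and gives no explicit rate. Is there a lower bound of order $\log N$?
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:base} proves the bound for symmetric functions. Section~\ref{sec:recursion} proves the recurrence, solves it, and shows that the overhead is unbounded. Section~\ref{sec:consequences} deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

We write $e(\theta)=\exp(2\pi i\theta)$, and $|x|$ for the Hamming weight of $x$. The Euclidean norm is $\|\cdot\|_2$. A map $g:\T\to\T$ is \emph{$K$-Lipschitz} if $\|g(x)-g(y)\|\le K\|x-y\|$ for all $x,y$. We always take $K\ge1$.

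\subsection{Slow functions}

With our convention for $\log$, both $\log(xy)$ and $\log(x+y)$ are at most $\log x+\log y$ when $x,y\ge1$. Hence
\begin{equation}\label{eq:subadditive}
\log^{(k)}(xy)\le\log^{(k)}x+\log^{(k)}y\qquad(k\ge1,\ x,y\ge1).
\end{equation}
In the definition of a slow function, the condition for $k+1$ implies the condition for $k$. It follows that maxima and products of finitely many slow functions are slow.

\subsection{Periodic functions}

\begin{fact}[Modulus amplification~\cite{BT94}]\label{fact:amplify}
For every $j\ge1$ there is $A_j\in\Z[y]$ of degree less than $2j$ such that, for all integers $y$, all $\ell\ge2$ and all $b\in\bits$,
\[
y\equiv b \pmod \ell\quad\Longrightarrow\quad A_j(y)\equiv b\pmod{\ell^j}.
\]
\end{fact}
\begin{proof}
Take $A_j(y)=\sum_{i=j}^{2j-1}\binom{2j-1}{i}y^i(1-y)^{2j-1-i}$. Then $y^j$ divides $A_j$ in $\Z[y]$. By the binomial theorem, $(1-y)^j$ divides $1-A_j$.
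\end{proof}

The next lemma is a quantitative form of the standard way of handling one prime at a time~\cite{BT94,GKRST95}. For a constant number of primes, compare~\cite{KS26}. We need the dependence on the number of primes, so we give the proof.

\begin{lemma}\label{lem:periodic}
Let $p\ge2$, and let $q$ be a product of $s\ge0$ distinct primes, each at most $p$. Let $F:\Z\to\T$ have period $q$. Let $T\ge1$, $0<\eta<1$ and $L=\log(2T/\eta)$. Then there is $P\in\R[t]$ with $\deg P+1\le(3pL)^s$ and
\[
\|P(t)-F(t)\|\le s\eta\qquad\text{for all integers }0\le t\le T.
\]
\end{lemma}
\begin{proof}
We use induction on $s$. If $s=0$, then $F$ is constant. Otherwise write $q=q'\ell$ with $\ell$ prime. For $0\le c<\ell$, let $F_c$ be the function of period $q'$ that agrees with $F$ on the integers $t\equiv c\pmod\ell$. It exists by the Chinese remainder theorem. By induction, $F_c$ is approximated within $(s-1)\eta$ by a polynomial $P_c$ of degree at most $D$, where $D+1=\lfloor(3pL)^{s-1}\rfloor$.

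Let $j=\lfloor(D+1)L\rfloor$. We have $2^L\ge2T$ and $2^L\ge2/\eta$, so
\[
2^j\ge(2T)^D/\eta\ge(D+1)T^D/\eta.
\]
Round each coefficient of $P_c$ to a nearest multiple of $\ell^{-j}$, and call the result $\widetilde P_c$. Then $|\widetilde P_c(t)-P_c(t)|\le\eta$ for $0\le t\le T$. Define
\[
P(t)=\sum_{c=0}^{\ell-1}\widetilde P_c(t)\cdot A_j\bigl(1-(t-c)^{\ell-1}\bigr).
\]
Fix an integer $t$. By Fermat's little theorem and Fact~\ref{fact:amplify}, the second factor in the $c$-th term is $1$ modulo $\ell^j$ if $t\equiv c\pmod \ell$, and is $0$ modulo $\ell^j$ otherwise. The first factor lies in $\ell^{-j}\Z$. So $P(t)\equiv\widetilde P_c(t)\pmod1$, where $c$ is the residue of $t$. The error is therefore at most $s\eta$. Finally,
\[
\deg P+1\le D+1+2jp\le(D+1)(1+2pL)\le(3pL)^s.\qedhere
\]
\end{proof}

\subsection{Transference}

\begin{fact}[Banaszczyk~\cite{Ban93}]\label{fact:transference}
Let $\Lambda\subset\R^m$ be a lattice of full rank, and let $\lambda$ be the length of a shortest nonzero vector of its dual lattice. Then every point of $\R^m$ is within Euclidean distance $m/(2\lambda)$ of $\Lambda$.
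\end{fact}

\begin{lemma}\label{lem:dense}
Let $B$ be a real matrix with $m$ rows and rank $m$. Suppose that $\|B^{\top}\gamma\|_2\ge m$ for every nonzero $\gamma\in\Z^m$. Then for every $v\in\R^m$ there is a real vector $y$ with $\|y\|_2\le1$ and $By-v\in\Z^m$.
\end{lemma}
\begin{proof}
Let $G=BB^\top$ and $\Lambda=G^{-1/2}\Z^m$. The dual lattice is $G^{1/2}\Z^m$, and $\|G^{1/2}\gamma\|_2=\|B^\top\gamma\|_2$. By Fact~\ref{fact:transference}, there is $u\in\Z^m$ with $\|G^{-1/2}(v-u)\|_2\le1/2$. Put $y=B^\top G^{-1}(v-u)$. Then $By=v-u$ and $\|y\|_2=\|G^{-1/2}(v-u)\|_2\le 1$.
\end{proof}

\section{A first saving: symmetric functions}\label{sec:base}

This section proves the estimate that starts our recurrence.

\begin{proposition}\label{prop:symmetric}
Let $R$ be a sufficiently large integer and let $0<\eps<1/2$. For every $F:\{0,\dots,R\}\to\T$, the function $x\mapsto F(|x|)$ on $\bits^R$ is $\eps$-approximated by a polynomial of degree
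\[
O\bigl(R^{1/3}\log R\cdot\log(R/\eps)\bigr).
\]
\end{proposition}

For $\MAJ$ with $\eps=1/(20R)$, this is below the bound $\Omega(\sqrt{R/\log R})$ conjectured in~\cite{BHLR19}. All that we will use is that the exponent is smaller than $1/2$.

Throughout the section we put
\[
\rho=1-1/R,\qquad Y=R^{1/3},\qquad \kappa=\log R\cdot\log(R/\eps).
\]
All implied constants are absolute.

\subsection{Averages of roots of unity}

Let $\Pi_p$ be the convex hull of the $p$-th roots of unity.

\begin{lemma}\label{lem:arcs}
There is a closed set $\Theta\subset\T$ of measure $\mu=\Omega(1/\log R)$ such that, for every $\theta\in\Theta$, the point $\rho\,e(\theta)$ lies in $\Pi_p$ for some prime $p\le2Y$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the union of the closed arcs of radius $1/(40Y^2)$ centered at the fractions $a/p$, where $p\in(Y,2Y]$ is prime and $1\le a<p$. Distinct centers are at distance at least $1/(4Y^2)$, so the arcs are disjoint. There are $\Omega(Y/\log Y)$ primes in $(Y,2Y]$. Hence there are $\Omega(Y^2/\log Y)$ arcs, and $\mu=\Omega(1/\log R)$.

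Now let $\theta=a/p+\beta$ with $|\beta|\le1/(40Y^2)$. Then $|\beta|\le p/(40R)$ and $|\beta|\le1/(2p)$. By rotational symmetry, it suffices to show that $\rho\,e(\beta)\in\Pi_p$. The polygon $\Pi_p$ is defined by the inequalities
\[
\Re\Bigl(z\,e\bigl(-\tfrac{2b+1}{2p}\bigr)\Bigr)\le\cos(\pi/p),\qquad b\in\Z.
\]
At $z=\rho\,e(\beta)$, the largest of the left-hand sides is
\[
\rho\cos\Bigl(\frac\pi p-2\pi|\beta|\Bigr)
\le\rho\cos\frac\pi p+\frac{2\pi^2|\beta|}{p}
\le\Bigl(1-\frac1R\Bigr)\cos\frac\pi p+\frac1{2R}.
\]
This is at most $\cos(\pi/p)$, because $\cos(\pi/p)\ge1/2$.
\end{proof}

\subsection{Density modulo one}

\begin{lemma}\label{lem:expansion}
There are a finite set $\mathcal Z\subset\{\rho\,e(\theta):\theta\in\Theta\}$ and a number $W\ge 1$, with $|\mathcal Z|,W\le2^{O(\kappa)}$, such that the following holds. For every $F:\{0,\dots,R\}\to\T$ there are complex numbers $c_z$ with $|c_z|\le W$ and
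\[
\Bigl\|F(t)-\sum_{z\in\mathcal Z}\Re(c_zz^t)\Bigr\|\le\frac\eps2\qquad(0\le t\le R).
\]
\end{lemma}
\begin{proof}
Put
\[
A=\frac{2(R+1)^2}{\eps},\qquad \delta=\exp\Bigl(-\frac{2+\ln A}{\mu}\Bigr),\qquad W=\frac{2(R+1)}{\delta}.
\]
Divide $\T$ into $\lceil4\pi RA/\delta\rceil$ equal arcs. From each arc that meets $\Theta$ choose one point $\theta\in\Theta$, and let $\mathcal Z$ consist of the corresponding points $\rho\,e(\theta)$. Since $1/\delta\le2^{O(\kappa)}$, both $|\mathcal Z|$ and $W$ are at most $2^{O(\kappa)}$.

Let $B$ be the following matrix, with rows indexed by $t\in\{0,\dots,R\}$. Its first $R+1$ columns form $\eps/2$ times the identity matrix. For each $z\in\mathcal Z$ it has two more columns, $(W\Re z^t)_t$ and $(W\Im z^t)_t$. Clearly $B$ has rank $R+1$. We claim that $\|B^\top\gamma\|_2\ge R+1$ for every nonzero $\gamma\in\Z^{R+1}$.

If $\|\gamma\|_2\ge2(R+1)/\eps$, the first $R+1$ columns already give this. Otherwise $\sum_t|\gamma_t|\le A$, and the polynomial $\Gamma(z)=\sum_t\gamma_tz^t$ is bounded by $A$ on the unit disk. Let $\gamma_j$ be its lowest nonzero coefficient. Jensen's formula, applied to $\Gamma(z)/z^j$, gives
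\[
\int_0^1\ln\bigl|\Gamma(\rho\,e(\theta))\bigr|\,d\theta\ \ge\ \ln|\gamma_j|+j\ln\rho\ \ge\ R\ln\rho\ \ge\ -2.
\]
The part of the integral outside $\Theta$ is at most $\ln A$. So $|\Gamma(\rho\,e(\theta))|\ge\delta$ for some $\theta\in\Theta$. The derivative of $\Gamma(\rho\,e(\theta))$ with respect to $\theta$ is at most $2\pi RA$ in absolute value. Hence $|\Gamma(z)|\ge\delta/2$ for some $z\in\mathcal Z$. The two columns belonging to this $z$ give
\[
\|B^\top\gamma\|_2\ge W|\Gamma(z)|\ge R+1,
\]
which proves the claim.

Apply Lemma~\ref{lem:dense} to a vector $v$ of real representatives of $F$. In the resulting vector $y$, let $y_z'$ and $y_z''$ be the two coordinates belonging to $z$, and put $c_z=W(y'_z-iy''_z)$. Then $|c_z|\le W$. The first $R+1$ columns contribute at most $\eps/2$ in absolute value to each coordinate of $By$. The other columns contribute $\sum_z\Re(c_zz^t)$ to coordinate $t$.
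\end{proof}

\subsection{From exponentials to polynomials}

\begin{proof}[Proof of Proposition~\ref{prop:symmetric}]
Take $\mathcal Z$, $W$ and $c_z$ from Lemma~\ref{lem:expansion}. Put
\[
\xi=\frac{\eps}{4|\mathcal Z|},\qquad M=\bigl\lceil2(R+2)W^2/\xi^2\bigr\rceil.
\]
Fix $z\in\mathcal Z$, and a prime $p\le2Y$ with $z\in\Pi_p$. There is a distribution on $\{0,\dots,p-1\}$ under which the mean of $e(a/p)$ is $z$. If $\mathbf a$ has $R$ independent coordinates with this distribution, then
\[
z^{|x|}=\E\bigl[e(\langle\mathbf a,x\rangle/p)\bigr]\qquad\text{for all }x\in\bits^R.
\]
Draw independent copies $\mathbf a_1,\dots,\mathbf a_M$. By Hoeffding's inequality, for each fixed $x$ the bound
\begin{equation}\label{eq:sample}
\Bigl|\Re(c_zz^{|x|})-\sum_{h=1}^M\frac1M\Re\bigl(c_z\,e(\langle\mathbf a_h,x\rangle/p)\bigr)\Bigr|\le\xi
\end{equation}
fails with probability at most $2\exp(-M\xi^2/(2W^2))<2^{-R}$. So we can fix the vectors $\mathbf a_h$ such that \eqref{eq:sample} holds for all $x$.

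The $h$-th term of the sum is a function of period $p$ of the integer $\langle\mathbf a_h,x\rangle\in[0,pR]$. Apply Lemma~\ref{lem:periodic} with $s=1$, $T=pR$ and $\eta=\xi/M$. It approximates this term within $\xi/M$ by a polynomial in $x$ of degree $O(p\log(pRM/\xi))=O(Y\kappa)$.

Add these polynomials over all $h$ and all $z$. The sum has degree $O(Y\kappa)$, and its error is at most $\eps/2+2|\mathcal Z|\xi=\eps$.
\end{proof}

\section{Functions of a sum}\label{sec:recursion}

\begin{definition}
Let $g:\T\to\T$. The \emph{width} $w_g(N,\eps)$ is the least integer $w\ge1$ for which there are functions $F_S:\T^S\to\T$, indexed by the sets $S\subseteq[N]$ with $|S|\le w$, such that
\[
\Bigl\|g(\varphi_1+\dots+\varphi_N)-\sum_SF_S\bigl((\varphi_i)_{i\in S}\bigr)\Bigr\|\le\eps\qquad\text{for all }\varphi\in\T^N.
\]
\end{definition}

The functions $F_S$ are arbitrary, and need not be continuous. We have $w_g(N,\eps)\le N$. Setting inputs to zero shows that the width is nondecreasing in $N$, and it is clearly nonincreasing in $\eps$. When we round an element of $\T$, we use its representative in $[0,1)$.

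\subsection{The initial bound}

\begin{proposition}\label{prop:initial}
If $g$ is Lipschitz and $\eps>0$, then $w_g(N,\eps)\le N^{0.7}$ for all sufficiently large $N$.
\end{proposition}
\begin{proof}
Let $g$ be $K$-Lipschitz. We may assume that $\eps<1/2$. Put $q=\lceil2KN/\eps\rceil$, $a_i=\lfloor q\varphi_i\rfloor$ and $t=\sum_ia_i$. Then $\|\sum_i\varphi_i-t/q\|\le N/q$, so
\[
\Bigl\|g\Bigl(\sum_i\varphi_i\Bigr)-g(t/q)\Bigr\|\le\eps/2.
\]
For $i\in[N]$ and $h\in[q]$, let $x_{i,h}$ be $1$ if $a_i\ge h$, and $0$ otherwise. The vector $x$ has $R=Nq=O_{K,\eps}(N^2)$ coordinates, and $|x|=t$. By Proposition~\ref{prop:symmetric}, $g(|x|/q)$ is approximated within $\eps/2$ by a polynomial in $x$ of degree $D=O_{K,\eps}(N^{2/3}\log^2N)$. The bit $x_{i,h}$ depends only on $\varphi_i$. So each monomial depends on at most $D$ of the inputs.
\end{proof}

\subsection{The recurrence}

\begin{proposition}\label{prop:recurrence}
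Let $g$ be $K$-Lipschitz and let $\eps>0$. Let $N$ be sufficiently large, and put $r=\lceil2\log N\rceil$. Then
\[
w_g\Bigl(N,\ \eps+\frac{K+1}{N}\Bigr)\le r^{\,5\,w_g(r,\eps)}.
\]
\end{proposition}
\begin{proof}
Let $p_1,\dots,p_r$ be the first $r$ primes, and let $Q$ be their product. We have $p_r\le r^2$, and
\[
N^2\le2^r\le Q\le r^{2r}.
\]

\smallskip\noindent\textbf{Rounding.} Put $a_i=\lfloor Q\varphi_i\rfloor$ and $t=\sum_ia_i$. Then $0\le t\le NQ$ and $\|\sum_i\varphi_i-t/Q\|\le N/Q\le1/N$. Hence
\begin{equation}\label{eq:round}
\Bigl\|g\Bigl(\sum_i\varphi_i\Bigr)-g(t/Q)\Bigr\|\le K/N.
\end{equation}

\smallskip\noindent\textbf{Passing to $r$ inputs.} The integers $Q/p_1,\dots,Q/p_r$ have greatest common divisor $1$. So there are integers $b_j$ with $1/Q=\sum_jb_j/p_j$. Let $\psi_j(t)=b_jt/p_j\in\T$. Then $\psi_j$ has period $p_j$, and
\[
t/Q=\psi_1(t)+\dots+\psi_r(t)\quad\text{in }\T.
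\]
Let $w=w_g(r,\eps)$, and let the functions $F_S$, for $S\subseteq[r]$ with $|S|\le w$, witness this value. Define $G_S(t)=F_S((\psi_j(t))_{j\in S})$. Then $G_S$ has period $\prod_{j\in S}p_j$, and
\begin{equation}\label{eq:inner}
\Bigl\|g(t/Q)-\sum_SG_S(t)\Bigr\|\le\eps\qquad\text{for all }t\in\Z.
\end{equation}

\smallskip\noindent\textbf{Returning to $N$ inputs.} Apply Lemma~\ref{lem:periodic} to each $G_S$, with
\[
s=|S|,\qquad p=r^2,\qquad T=NQ,\qquad \eta=\frac1{Nr2^r}.
\]
Here $L=\log(2T/\eta)=O(r\log r)$, so $L\le r^2$ when $N$ is large. We obtain a polynomial in $t$ of degree at most $(3r^4)^w\le r^{5w}$, which approximates $G_S$ within $1/(N2^r)$ on the integers of $[0,NQ]$. There are at most $2^r$ sets $S$. So the sum $P$ of these polynomials satisfies
\begin{equation}\label{eq:outer}
\Bigl\|P(t)-\sum_SG_S(t)\Bigr\|\le1/N.
\end{equation}

By \eqref{eq:round}, \eqref{eq:inner} and \eqref{eq:outer}, $P(a_1+\dots+a_N)$ approximates $g(\sum_i\varphi_i)$ within $\eps+(K+1)/N$. Expand it into monomials in $a_1,\dots,a_N$. Each monomial depends on at most $\deg P\le r^{5w}$ of the inputs $\varphi_i$.
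\end{proof}

\begin{theorem}\label{thm:slow}
If $g$ is Lipschitz and $\eps>0$, then $N\mapsto w_g(N,\eps)$ is slow.
\end{theorem}
\begin{proof}
We prove by induction on $k\ge1$ that $\log^{(k)}w_g(N,\eps)=o(\log^{(k)}N)$ for every fixed $\eps>0$. Let $r=\lceil2\log N\rceil$. For large $N$, Proposition~\ref{prop:recurrence} gives
\begin{equation}\label{eq:logrec}
\log w_g(N,\eps)\le w_g(r,\eps/2)\cdot5\log r.
\end{equation}
By Proposition~\ref{prop:initial}, the right-hand side is at most $5r^{0.7}\log r=o(\log N)$. This is the case $k=1$.

Suppose that the statement holds for $k$. Apply $\log^{(k)}$ to \eqref{eq:logrec} and use \eqref{eq:subadditive}:
\[
\log^{(k+1)}w_g(N,\eps)\le\log^{(k)}w_g(r,\eps/2)+\log^{(k+1)}r+O(1).
\]
By the induction hypothesis for $\eps/2$, the right-hand side is $o(\log^{(k)}r)$. Since $\log^{(k)}r=O(\log^{(k+1)}N)$, the statement holds for $k+1$.
\end{proof}

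\subsection{The width is unbounded}

An affine map $y\mapsto by+c$, with $b\in\Z$ and $c\in\T$, has width $1$. We show that maps close to these are the only ones of bounded width. The proof uses only compositions with linear polynomials, so it also applies to Theorem~\ref{thm:composition}.

\begin{proposition}\label{prop:lower}
Let $g:\T\to\T$ be continuous, let $\eps<1/6$, and let $\theta$ be irrational. Suppose that no affine map is uniformly within $\eps$ of $g$. Then the function $x\mapsto g(\theta|x|)$ on $\bits^N$ satisfies $\tdeg_\eps\to\infty$ as $N\to\infty$. In particular $w_g(N,\eps)\to\infty$.
\end{proposition}
\begin{proof}
The degree is nondecreasing in $N$. Suppose that it is at most $d$ for all $N$. Fix $m$ and $\eta>0$, and take a multilinear approximating polynomial for a very large $N$. Color each set of at most $d$ variables by its coefficient modulo $1$, rounded to within $\eta2^{-m}$. By Ramsey's theorem, there are $m$ variables among which the color of a set depends only on its size. Set all other variables to zero. This gives $c_0,\dots,c_d\in\T$ with
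\[
\Bigl\|\sum_{j=0}^dc_j\binom tj-g(\theta t)\Bigr\|\le\eps+\eta\qquad(0\le t\le m).
\]
Let $m\to\infty$ and $\eta\to0$. Since $\T^{d+1}$ is compact, there is a real polynomial $P$ with $\|P(t)-g(\theta t)\|\le\eps$ for all integers $t\ge0$.

By Weyl's equidistribution theorem~\cite{Wey16}, the closure of the polynomial sequence $(\theta t,P(t))$ in $\T^2$ is a finite union of cosets of a closed connected subgroup $U$. Since $\theta$ is irrational, $U$ projects onto the first coordinate. Each of these cosets lies in the closed set $\{(y,y'):\|y'-g(y)\|\le\eps\}$. So $U\cap(\{0\}\times\T)$ has diameter at most $2\eps<1/3$.

Every nontrivial subgroup of $\T$ has diameter at least $1/3$, so this intersection is trivial. Hence $U$ is the graph of a continuous homomorphism $y\mapsto by$. Any one of the cosets is then the graph of an affine map within $\eps$ of $g$, which is a contradiction.

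Finally, substituting $\varphi_i=\theta x_i$ shows that the degree is at most $w_g(N,\eps)$.
\end{proof}

\section{Composition and error reduction}\label{sec:consequences}

\subsection{The composition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:composition}]
First suppose that $m=1$ and that $g$ is Lipschitz. Write $P_1=\varphi_1+\dots+\varphi_N$, where each $\varphi_i$ is a real multiple of a monomial of degree at most $d$. Let $w=w_g(N,\eps)$. Then $g(P_1)$ is within $\eps$ of a sum of functions, each of which depends on at most $w$ of the $\varphi_i$, and hence on at most $dw$ Boolean variables. After choosing real representatives for its values, each such function is a real polynomial of degree at most $dw$. So
\begin{equation}\label{eq:one}
\tdeg_\eps(g(P_1))\le d\cdot w_g(N,\eps).
\end{equation}

Now let $g:\T^m\to\T$ be continuous. Lifting $g$ to a continuous map $\R^m\to\R$ shows that
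\[
g(y)=\langle v,y\rangle+h(y)\pmod1
\]
for some $v\in\Z^m$ and some continuous $h:\T^m\to\R$. Approximate $h$ uniformly within $\eps/2$ by a real trigonometric polynomial
\[
\sum_{u\in V}h_u(\langle u,y\rangle),\qquad h_u(\theta)=a_u\cos2\pi\theta+b_u\sin2\pi\theta,
\]
where $V\subset\Z^m$ is finite and nonempty. Each $h_u$, reduced modulo $1$, is a Lipschitz map from $\T$ to $\T$. The polynomial $\sum_ju_jP_j$ has degree at most $d$ and at most $N$ monomials. So we may apply \eqref{eq:one} to $h_u(\sum_ju_jP_j)$ with error $\eps/(2|V|)$.

Add the resulting polynomials to $\sum_jv_jP_j$. The sum $\eps$-approximates $g(P_1,\dots,P_m)$, and its degree is at most $d\cdot\Phi(N)$, where
\[
\Phi(N)=\max_{u\in V}\ w_{h_u}\Bigl(N,\frac{\eps}{2|V|}\Bigr).
\]
This function depends only on $g$ and $\eps$, and it is slow by Theorem~\ref{thm:slow}.
\end{proof}

\subsection{Error reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
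The closed arcs of radius $\eps_0$ around $0$ and around $1/2$ are disjoint. Choose a continuous $\sigma:\T\to[0,1]$ that equals $0$ on the first arc and $1$ on the second. Let $P_i$ be a multilinear polynomial of degree at most $d$ that $\eps_0$-approximates $f_i/2$. Then $\sigma(P_i(x))=f_i(x)$ for all $x$. Together, the $P_i$ use at most $(n+1)^d$ monomials.

Round the values of $H$ to the nearest multiples of $1/\lceil1/\eps\rceil$, represented in $[0,1)$. This changes each value by at most $\eps/2$ in $\T$. Let $\widetilde H$ be the real multilinear extension of the rounded function, and put
\[
g(y)=\widetilde H(\sigma(y_1),\dots,\sigma(y_m))\bmod1.
\]
Then $g$ is continuous, and $g(P_1,\dots,P_m)$ is within $\eps/2$ of $H(f_1,\dots,f_m)$. Apply Theorem~\ref{thm:composition} with error $\eps/2$. Only finitely many maps $g$ arise in this way, so the maximum $\Phi$ of the corresponding slow functions works for every $H$.

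For the last statement, let $d=\lceil(\log n)^C\rceil$ and $N=(n+1)^d$. Then $\log^{(k)}N=O(\log^{(k)}n)$ for every $k\ge2$. Hence $\log^{(k)}\Phi(N)=o(\log^{(k)}n)$ for every $k\ge2$, and so $\Phi(N)$ is a slow function of $n$. So is $d$, and therefore so is their product.
\end{proof}

\subsection{Majority on most inputs}

\begin{proof}[Proof of Corollary~\ref{cor:majority}]
For $x$ uniform in $\bits^n$, let $\ell(x)=(|x|-n/2)/(A\sqrt n)$. By the central limit theorem, we can choose $A>0$ and $0<\delta<1/4$, depending only on $\eps$, such that
\[
\Pr\bigl[\delta\le|\ell(x)|\le1/4\bigr]\ge1-\eps
\]
for all large $n$. Let $g:\T\to\T$ be continuous, equal to $1/2$ on $[\delta,1/4]$ and equal to $0$ on $[-1/4,-\delta]$. Whenever $\delta\le|\ell(x)|\le1/4$, we have $g(\ell(x))=\MAJ(x)/2$. Now apply Theorem~\ref{thm:composition} to $g(\ell)$, with $d=1$ and $N=n+1$.
\end{proof}

\end{document}
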